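\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\smin}{\sigma_{\min}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{One Arnoldi run is enough for non-normal eigenvalue problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that one run of the rational Arnoldi method, suitably implemented, computes all eigenvalues of an $n\times n$ matrix pencil in a disc with a backward error nearly linear in the working accuracy $u$. The pencil may be non-normal or defective, and no spectral gap is assumed. If nearby pencils have at most $m$ eigenvalues in the disc of twice the radius, then with high probability $\cO(m\log(1/u))$ steps produce an exact partial Schur form of a pencil within ${\rm poly}(n,\log(1/u))\,u$ of the input, and no eigenvalue of that pencil in the disc is missed. The poles may be any points of the disc at which the pencil is numerically nonsingular: a pole close to an eigenvalue costs extra solves but no accuracy. With products in place of solves, the same algorithm finds the outlying eigenvalues of an arbitrary matrix.
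\end{abstract}

\section{Introduction}\label{sec:intro}

Shift-and-invert Arnoldi and its extension to several shifts, the rational Arnoldi method~\cite{ruhe}, are standard tools for computing the eigenvalues of a large $n\times n$ pencil $P(z)=A-zB$ in a region of interest. Given a vector $w_1$ and poles $z_1,z_2,\ldots$, they build an orthonormal basis for the span of the filtered vectors
\begin{equation}\label{eq:krylov}
x_1=P(z_1)^{-1}w_1,\qquad x_{j+1}=P(z_{j+1})^{-1}Bx_j.
\end{equation}
Eigenvalues are then read off from a small projected problem. A user wants two assurances about the result: that the computed eigenvalues belong to one nearby pencil, and that this pencil has no other eigenvalues in the region.

Rounding errors threaten the first assurance. If a pole is at a small distance $d$ from an eigenvalue, the residuals of the other eigenpairs stall near $u/d$, where $u$ is the working accuracy~\cite[p.~309]{stewart},~\cite{austin}. Horning and Nakatsukasa~\cite{hn} called such an eigenvalue dangerous, and proved that filtered subspace iteration recovers from it in the second iteration if the matrix is normal. For non-normal matrices they argued that recovery proceeds at the rate $u/d$ in favorable cases, and for Arnoldi they proposed a restart. Both conclusions rest on order-of-magnitude estimates and experiments. Schr\"oder and Taslaman~\cite{st} proved backward stability of the shift-and-invert Arnoldi recurrence when its Hessenberg matrix is well-conditioned, a hypothesis that dangerous eigenvalues typically violate.

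The second assurance is in doubt even in exact arithmetic. A single Krylov sequence cannot see two independent eigenvectors for one eigenvalue, Ritz vectors need not converge when the subspace does~\cite{shao}, and restarting can remove a wanted eigenvector for good~\cite{embree}. Convergence bounds for non-normal matrices, such as those in~\cite{ber} and~\cite[Cor.~1.13]{chen}, involve spectral gaps and measures of non-normality. Guarantees free of such quantities are known for the dense problem, where a small random perturbation regularizes the spectrum~\cite{banks,colbrook}, but those algorithms compute all $n$ eigenvalues at dense cost.

This paper provides both assurances in floating-point arithmetic. Suppose that the target is the disc $|z|\leq R$ and that pencils near $P$ have at most $m$ eigenvalues in $|z|<2R$. We show that $\cO(m\log(1/u))$ Arnoldi steps yield, with probability at least $1-p$, orthonormal $Q,Z$ and upper triangular $S,T$ with
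\begin{equation}\label{eq:goal}
(A+E)Q=ZS,\qquad (B+F)Q=ZT,\qquad \|E\|,\|F\|\leq{\rm poly}(n,\log(1/u))\,u/p,
\end{equation}
such that the ratios $s_{ll}/t_{ll}$ are \emph{exactly} the eigenvalues of the perturbed pencil in the target disc (Theorem~\ref{thm:main}). Here $A$ and $B$ are scaled to have norm at most one. No gap or eigenvector condition number enters the error or the cost, and no transposes of $A$ or $B$ are used. The distance $d$ affects only the number of solves in each step. We know of no earlier guarantee of this kind for a large-scale non-Hermitian eigensolver.

Four obstacles have to be removed. Iterative refinement of a projected equation makes the rational Arnoldi process backward stable in the presence of any number of dangerous eigenvalues, and it converges at essentially the rate $u/d$ anticipated in~\cite{hn} (see section~\ref{sec:poles}). A random perturbation, only polynomially larger than the rounding errors, separates multiple eigenvalues (see section~\ref{sec:generic}). Errors in the vectors already accepted do not compound, because $\cO(\log(1/u))$ further steps make up for them (see section~\ref{sec:locking}). Finally, a random projection finds an approximate eigenpair whenever the search space contains one, however ill-conditioned it is (see section~\ref{sec:ritz}). Section~\ref{sec:main} assembles the algorithm.

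Throughout, $\|\cdot\|$ is the spectral norm, $\|\cdot\|_F$ is the Frobenius norm, and eigenvalues are counted with algebraic multiplicity. The distance between $A-zB$ and $(A+E)-z(B+F)$ is $(\|E\|_F^2+\|F\|_F^2)^{1/2}$. We measure how close $z$ is to being an eigenvalue by
\begin{equation}\label{eq:sigma}
\sigma_P(z)=\frac{\smin(P(z))}{1+|z|},
\end{equation}
which changes by at most $\epsilon$ when $P$ moves a distance $\epsilon$. If $A$ is normal and $B=I$, the numerator is the distance from $z$ to the spectrum. We write $L=\lceil\log(1/u)\rceil$ and assume that $u\leq 1/100$ and $0<R\leq 1/u$. The constants $c,c_0,c_1,\ldots$ and those implied by $\cO(\cdot)$ are absolute. A Gaussian matrix has independent standard complex normal entries.

\section{Arnoldi with rational filters}\label{sec:arnoldi}

We keep separate bases for the domain and the range of the pencil, as in the Hessenberg pairs of Camps, Meerbergen, and Vandebril~\cite{camps}. The matrix $B$ may then be singular, and a small residual is automatically a small backward error.

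\begin{definition}\label{def:rad}
A rational Arnoldi decomposition of $P$ of length $N$, with poles $z_1,\ldots,z_N\in\C$, is a pair of relations
\begin{equation}\label{eq:rad}
AV=WH,\qquad BV=WK,
\end{equation}
where $V=[v_1\cdots v_N]$ and $W=[w_1\cdots w_{N+1}]$ have orthonormal columns and $H,K\in\C^{(N+1)\times N}$ are upper Hessenberg with $h_{j+1,j}=z_jk_{j+1,j}$. We write $\cV_j$ and $\cW_j$ for the spans of the first $j$ columns of $V$ and $W$.
\end{definition}

The only property of~\eqref{eq:rad} that we need is the familiar interpolation of the resolvent at the poles.

\begin{lemma}\label{lem:zeros}
Let~\eqref{eq:rad} hold with each $P(z_j)$ invertible. If $0\leq i<N$, $w\in\cW_{i+1}$, and $g\perp\cV_N$, then $g^*P(z)^{-1}w$ vanishes at $z_{i+1},\ldots,z_N$, counted with multiplicity.
\end{lemma}
\begin{proof}
By Definition~\ref{def:rad}, $B\cV_j\subseteq\cW_{j+1}$ and $P(z_j)\cV_j\subseteq\cW_j$. The latter is an equality because the dimensions agree. Hence the vectors $x_{i+1}=P(z_{i+1})^{-1}w$ and $x_{j+1}=P(z_{j+1})^{-1}Bx_j$ satisfy $x_j\in\cV_j$. Applying $P(z)^{-1}=P(z_j)^{-1}+(z-z_j)P(z)^{-1}BP(z_j)^{-1}$ for $j=i+1,\ldots,N$ in turn, and using $g^*x_j=0$, gives
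\[
g^*P(z)^{-1}w=(z-z_{i+1})\cdots(z-z_N)\,g^*P(z)^{-1}Bx_N.\qedhere
\]
\end{proof}

With $i=0$, the proof shows that $\cV_N$ contains the vectors in~\eqref{eq:krylov}. It is therefore the rational Krylov space whenever they are independent.

\subsection{Floating-point model}\label{sec:model}

To keep dimensional factors out of the formulas, we let $u$ be a known bound on the normwise relative error of the following operations. It is the unit round-off times a fixed polynomial in the dimensions.
\begin{itemize}
\item Sums and products of matrices and vectors have errors at most $u$ relative to the norms of the operands.
\item A stored product of Householder reflectors defines an exactly unitary matrix, which can be applied, or its adjoint applied, with relative error $u$. The \emph{reflector for $y$} has first column within $u$ of a unimodular multiple of $y/\|y\|$, and is the identity if $y=0$~\cite[Ch.~19]{higham}. To \emph{append} a reflector is to multiply by it on the right, acting on the trailing coordinates.
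\item The QR factorization, the SVD, and the eigenvalues of a small dense pencil are computed with backward error $u$.\footnote{In practice the eigenvalues come from the QZ algorithm. One need not rely on its convergence: our small pencils have order $\cO(mL)$, so one could find the roots of the exact characteristic polynomial to relative accuracy $u$ at a cost polynomial in $mL$. By the generalized Schur form, these are the eigenvalues of a nearby pencil.}
\end{itemize}
Replacing these bounds by $\cO(u)$ changes only absolute constants. Gaussian samples are rounded to relative accuracy $u$, and we ignore underflow and overflow.

The shifted systems go to a black-box solver. We assume only that, given $r$, it returns $\hat x$ with
\begin{equation}\label{eq:solver}
\|P(z_j)\hat x-r\|\leq\eta\|r\|.
\end{equation}
If $\sigma_P(z_j)\geq d\gg u$, a backward stable solver has $\eta=\cO(u/d)$, but a crude iterative solver with $\eta=1/4$ will also do. Subject to these bounds the errors are arbitrary. They may depend on everything computed so far, though not on random numbers that have yet to be drawn.

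\section{Dangerous poles}\label{sec:poles}

At step $j$ we need a unit vector $v_j\perp\cV_{j-1}$ with $P(z_j)v_j\in\cW_j$. The usual method solves $P(z_j)x=w$ for some $w\in\cW_j$ and orthogonalizes $x$. Near an eigenvalue, $x$ can be $1/d$ times longer than the part that survives orthogonalization, while its residual is proportional to its full length. This is the source of the errors of size $u/d$.

The surviving part solves a projected equation, of the kind used in the truncated RQ iteration of Sorensen and Yang~\cite{trq} and in the Jacobi--Davidson method~\cite{jdqz}. We apply classical iterative refinement to that equation. Berljafa and G\"uttel~\cite{bg} also spend an auxiliary solve on improving a rational Arnoldi step, by choosing a better right-hand side. What we prove here is that refinement removes every hypothesis on the conditioning of the basis or of the projected matrices.

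\subsection{Refining the projected equation}

In suitable coordinates, the scaled shifted matrix is
\[
M=\begin{bmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{bmatrix},
\]
with square diagonal blocks and a tiny block $M_{21}$. We wish to solve $M_{22}y=e_1$, but have a solver only for $M$. Starting from $y_0=0$, we iterate
\begin{equation}\label{eq:refine}
\text{solve}\quad M\begin{bmatrix}x'\\x''\end{bmatrix}=\begin{bmatrix}0\\e_1-M_{22}y_{i-1}\end{bmatrix},\qquad\text{set}\quad y_i=y_{i-1}+x''.
\end{equation}
The size of $M_{21}$ affects the rate of convergence, but not the final accuracy.

\begin{lemma}\label{lem:refine}
Let $\|M\|\leq2$, $\smin(M)\geq d$, and $\|M_{21}\|\leq\epsilon$, where $\epsilon\geq u$. Suppose that $Mx$ is computed with error $\cO(u)\|x\|$ and that $Mx=r$ is solved with residual at most $(\eta+\cO(u/d))\|r\|$. There is a constant $c$ such that, if $\eta+c\epsilon/d\leq\rho\leq1/2$ and $\rho^s\leq u$, then the computed iterate $y_s$ is nonzero and
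\[
\|M_{22}y_s-e_1\|=\cO(u)\|y_s\|.
\]
\end{lemma}
\begin{proof}
We may take $c\geq1$, so that $\epsilon\leq d/2$. Setting $M_{21}$ to zero leaves a block triangular matrix with smallest singular value at least $d/2$, and so $\|M_{22}^{-1}\|\leq2/d$. Let $y=M_{22}^{-1}e_1$, and let $r_i=e_1-M_{22}y_i$ be the exact residual of the computed iterate. Then
\begin{equation}\label{eq:yi}
\|y\|\geq1/2,\qquad\|y_i-y\|\leq2\|r_i\|/d.
\end{equation}

In pass $i$ the computed residual $\hat r$ differs from $r_{i-1}$ by $\cO(u)(1+\|y_{i-1}\|)$. For large $c$ the solve has residual at most $\|\hat r\|$, so its solution has norm at most $2\|\hat r\|/d$. In particular $\|M_{21}x'\|\leq2\epsilon\|\hat r\|/d$, and the second block row of the system gives
\[
\|\hat r-M_{22}x''\|\leq(\eta+\cO(\epsilon/d))\|\hat r\|.
\]
The final addition has error $\cO(u)(\|y_{i-1}\|+\|\hat r\|/d)$. Collecting these errors and using~\eqref{eq:yi}, we obtain, for large $c$,
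\[
\|r_i\|\leq(\eta+\cO(\epsilon/d))\|r_{i-1}\|+\cO(u)(1+\|y_{i-1}\|)\leq\rho\|r_{i-1}\|+\cO(u)\|y\|.
\]
Since $\|r_0\|=1$ and $\rho\leq1/2$, it follows that $\|r_s\|\leq\rho^s+\cO(u)\|y\|=\cO(u)\|y\|$. By~\eqref{eq:yi} again, $\|y_s-y\|=\cO(u/d)\|y\|\leq\|y\|/2$, which completes the proof.
\end{proof}

\subsection{A backward stable decomposition}

Once $v_j$ is known, the components of $Av_j$ and $Bv_j$ outside $\cW_j$ are nearly parallel, and $w_{j+1}$ should be their common direction. We use the following rule here and again in section~\ref{sec:main}. Suppose that vectors $a,b$ of norm $\cO(1)$ are known to within $\cO(u)$ and satisfy $\|a-zb\|\leq\epsilon(1+|z|)$, where $\epsilon\geq u$. Let $w$ be the first column of the reflector for $b$ if $|z|\leq1$, and of the reflector for $a$ otherwise. Set
\begin{equation}\label{eq:rule}
\beta=w^*b,\ \ \alpha=z\beta\quad\text{if }|z|\leq1,\qquad\qquad\alpha=w^*a,\ \ \beta=\alpha/z\quad\text{if }|z|>1.
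\end{equation}
The first number in each pair is computed and stored. We regard the second as defined exactly by it, since rounding it when it is used costs only $\cO(u)$. The vector that defines $w$ is reproduced to $\cO(u)$ and the other to $2\epsilon+\cO(u)$, so
\begin{equation}\label{eq:ruleerr}
\alpha=z\beta,\qquad\|a-\alpha w\|+\|b-\beta w\|=\cO(\epsilon).
\end{equation}

Algorithm~\ref{alg:arnoldi} stores $V$ and $W$ as the leading columns of two products of reflectors, $\bV$ and $\bW$, of order $n$. They are therefore exactly orthonormal.

\begin{algorithm}[t]
\caption{Rational Arnoldi with refinement.}\label{alg:arnoldi}
\textbf{Input:} $P(z)=A-zB$, a starting vector, poles $z_1,\ldots,z_N$, and a number of passes $s$.
\begin{algorithmic}[1]
\STATE Set $\bV=I$. Let $\bW$ be the reflector for the starting vector, or $\bW=I$ if that vector is $e_1$.
\FOR{$j=1,\ldots,N$}
\STATE Let $U$ be the $j\times j$ unitary factor in a QR factorization of the current $j\times(j-1)$ matrix $H-z_jK$, with $U=1$ if $j=1$.
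\STATE Define $M=\diag(U^*,I)\,\bW^*P(z_j)\bV/(1+|z_j|)$, without forming it, and partition it after row and column $j-1$.
\STATE Perform $s$ passes of~\eqref{eq:refine}. Append the reflector for $y_s$ to $\bV$, and set $v_j=\bV e_j$.
\STATE Compute $\bW^*Av_j$ and $\bW^*Bv_j$. Put their first $j$ entries in column $j$ of $H$ and $K$.
\STATE Apply~\eqref{eq:rule} with $z=z_j$ to their remaining entries. Append the resulting reflector to $\bW$, and set $(h_{j+1,j},k_{j+1,j})=(\alpha,\beta)$.
\ENDFOR
\end{algorithmic}
\textbf{Output:} $V$, $W$, $H$, and $K$.
\end{algorithm}

\begin{theorem}[Backward stability]\label{thm:stable}
Let $\|A\|,\|B\|\leq2$ and $N<n$. Suppose that $\sigma_P(z_j)\geq d$ for each $j$ and that the solver satisfies~\eqref{eq:solver}. There is a constant $c_1$ such that, if
\[
\eta+c_1\sqrt N\,u/d\leq\rho\leq1/2\qquad\text{and}\qquad\rho^s\leq u,
\]
then the output of Algorithm~\ref{alg:arnoldi} is an exact rational Arnoldi decomposition, with poles $z_1,\ldots,z_N$, of a pencil within distance $c_1\sqrt N\,u$ of $P$.
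\end{theorem}
\begin{proof}
We show by induction that each column of $AV-WH$ and of $BV-WK$ has norm at most $c'u$, for a constant $c'\geq1$. Suppose that this holds for the first $j-1$ columns. If $c_1\geq c'$, then $c'\sqrt N\,u\leq d/2\leq1$, so $\|H\|,\|K\|\leq3$. The first $j-1$ columns of $M$ differ by at most $c'\sqrt N\,u$ in norm from $U^*(H-z_jK)/(1+|z_j|)$ padded with zero rows. Row $j$ of that matrix is $\cO(u)$, by the backward stability of the QR factorization. Hence $\|M_{21}\|\leq c'\sqrt N\,u+\cO(u)$.

Products and solves with $M$ reduce to products and solves with $P(z_j)$ and applications of unitary matrices, so they have the accuracy required in Lemma~\ref{lem:refine}. The lemma applies if $c_1$ is a large enough multiple of $c'$. It shows that the entries of $M_{22}y_s/\|y_s\|$ after the first have total norm $\cO(u)$. Therefore the last $n-j$ entries of $\bW^*P(z_j)v_j$ have norm $\cO(u)(1+|z_j|)$. By~\eqref{eq:ruleerr}, $h_{j+1,j}=z_jk_{j+1,j}$, and the new residual columns are $\cO(u)$. The implied constant does not depend on $c'$, so we can take $c'$ to be this constant. Appending reflectors leaves the earlier columns of $V$ and $W$ unchanged, and the induction is complete.

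Now~\eqref{eq:rad} holds exactly for $A+(WH-AV)V^*$ and $B+(WK-BV)V^*$. This perturbation has size at most $c'\sqrt{2N}\,u$.
\end{proof}

The backward error does not depend on $d$. Apart from dimensional factors, a backward stable solver needs $s=\lceil\log u/\log(u/d)\rceil$ passes. Thus two passes suffice for every pencil when $d$ is above $\sqrt u$, and the formula gives four for $u=10^{-16}$ and $d=10^{-12}$. The poles may be chosen as the iteration proceeds, since the proof is deterministic.

\section{Multiple and defective eigenvalues}\label{sec:generic}

Even an exact Krylov space misses eigenvalues whose left eigenvectors are orthogonal to $w_1$. We prevent this by perturbing the pencil at random, following Banks, Garza-Vargas, Kulkarni, and Srivastava~\cite{banks} for dense matrices and Meyer, Musco, and Musco~\cite{mmm} for symmetric Krylov methods; see also~\cite{dmmm} on passing from smoothed analysis to backward error. We fix $w_1=e_1$ and ask for three properties.

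\begin{definition}\label{def:generic}
A pencil $P$ is \emph{$t$-generic} if (i) $\sigma_P(z)\geq t$ on the circles $|z|=R$, $3R/2$, and $2R$; (ii) its finite eigenvalues are simple and at least $t$ apart; and (iii) each of them has a unit left eigenvector $\ell$ with $|\ell^*e_1|\geq t$.
\end{definition}

These properties must survive the rounding errors, which can depend on the random perturbation. To obtain~\eqref{eq:goal}, the tolerable error must be \emph{linear} in the size of that perturbation. We get this from Demmel's observation~\cite{demmel} that ill-posed problems lie on algebraic sets, whose neighborhoods have small volume. The precise bound that we use is due to Basu and Lerario~\cite[Thm.~1.1]{bl}. If $\Sigma\subset\mathbb R^q$ is the zero set of a nonzero real polynomial of degree at most $D$, and $x$ is uniform in a ball of radius $r$, then
\begin{equation}\label{eq:tube}
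\mathbb P\{\dist(x,\Sigma)\leq\epsilon\}\leq16e\,qD\,\epsilon/r.
\end{equation}
(They state this for $\epsilon\leq r/((4D+1)(q-1))$. For larger $\epsilon$ the right-hand side exceeds one.)

\begin{lemma}\label{lem:generic}
Let $n\geq2$, $\|A\|,\|B\|\leq1$, and $0<2t\leq\delta\leq1$. With independent Gaussian $G_A,G_B\in\C^{n\times n}$, set
\begin{equation}\label{eq:smooth}
P'(z)=P(z)+\frac{\delta}{4n}(G_A-zG_B).
\end{equation}
With probability at least $1-\cO(n^4t/\delta)-e^{-n^2/2}$, the pencil $P'$ is within distance $\delta/2$ of $P$, and every pencil within distance $t$ of $P'$ is $t$-generic.
\end{lemma}
\begin{proof}
We first construct a set $\Sigma$ of degenerate pencils from three kinds of polynomial in the $4n^2$ real coordinates of a variable pencil $A-zB$.
\begin{itemize}
\item For $r=R,3R/2,2R$, take $\det(A\otimes\bar A-r^2B\otimes\bar B)$, of degree $2n^2$. It vanishes if $Av=zBv$ with $v\neq0$ and $|z|=r$, since $v\otimes\bar v$ is then a null vector.
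\item Take the discriminant of $\det(A-zB)$ as a polynomial of formal degree $n$ in $z$. It has degree $n(2n-2)$ and vanishes if there is a multiple eigenvalue.
\item Take the determinant of the linear map that sends a $\C^n$-valued polynomial $x(z)$ of degree at most $n-2$ to the last $n-1$ entries of $(A-zB)x(z)$. The domain and codomain have dimension $n(n-1)$, which is also the degree of the determinant. It vanishes if a left eigenvector is orthogonal to $e_1$, because the map is then not onto.
\end{itemize}
Each polynomial has a nonzero real value at some real pencil. For the first two kinds this is clear. For the third, let $A=I$ and let $B$ be the downward shift. A null vector would satisfy $x_i=z^{i-1}x_1$, and the degree bound forces $x=0$. Let $\Sigma$ be the zero set of the product of the five real parts, a nonzero polynomial of degree at most $9n^2$.

The variable $\Gamma=\|G_A\|_F^2+\|G_B\|_F^2$ has the Gamma distribution with shape $2n^2$. Hence $\mathbb P\{\Gamma>4n^2\}\leq(2/e)^{2n^2}\leq e^{-n^2/2}$, which gives the claim about the distance, and $\mathbb E\,\Gamma^{-1/2}\leq(2n^2-1)^{-1/2}\leq1/n$. The density of $P'$ is radially decreasing about $P$, so we may view $P'$ as uniform in a ball about $P$ of random radius $r$. Since $r\geq\delta\sqrt\Gamma/(4n)$, we have $\mathbb E(1/r)\leq4/\delta$. By~\eqref{eq:tube}, $\dist(P',\Sigma)>5t$ except with probability $\cO(n^4t/\delta)$.

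Suppose that both events occur, and let $\tilde P$ be within $t$ of $P'$. Its coefficients have norm at most $2$, and $\dist(\tilde P,\Sigma)>4t$. If a unit vector $\ell$ satisfies $\|\ell^*\tilde P(z)\|\leq\epsilon(1+|z|)$, then the perturbation
\begin{equation}\label{eq:rankone}
E=-\ell\ell^*\tilde P(z)/(1+|z|^2),\qquad F=-\bar zE,
\end{equation}
has size at most $\sqrt2\,\epsilon$ and makes $\ell$ a left eigenvector for $z$. This proves (i). If two eigenvalues were less than $t$ apart, changing one diagonal entry of a generalized Schur form by less than $2t$ would make them equal. This proves (ii). Finally, suppose that a unit left eigenvector for $z$ has first entry smaller than $t\leq1/2$ in modulus. Zeroing that entry and normalizing gives a vector $\ell\perp e_1$ to which~\eqref{eq:rankone} applies with $\epsilon=4t/\sqrt3$. Since $\sqrt2\,\epsilon<4t$, this proves (iii).
\end{proof}

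\subsection{Applying the perturbation}\label{sec:dice}

The dense matrices $G_A$ and $G_B$ are never formed. We reveal them only where they are needed, as in Lu's Householder dice~\cite{lu}. Keep a product of reflectors $\mathbf D$, initially $I$. When the $i$th product with a vector $x$ is requested, append the reflector for entries $i,\ldots,n$ of $\mathbf D^*x$. Up to $\cO(u)\|x\|$, the vector $x$ is now a known combination of $\mathbf De_1,\ldots,\mathbf De_i$. Draw two fresh Gaussian vectors, declare them to be $G_A\mathbf De_i$ and $G_B\mathbf De_i$, and return the same combination of the stored images. No more draws are needed once $i>n$.

Each direction $\mathbf De_i$ is orthogonal to its predecessors and is fixed before its images are drawn. By unitary invariance, completing $G_A$ and $G_B$ with independent Gaussian images of the remaining directions produces independent Gaussian matrices. The $i$th product costs $\cO(ni)$ operations. On the event in Lemma~\ref{lem:generic}, products with the coefficients of $P'$ have error $\cO(u)\|x\|$. No solver for $P'$ will be needed, because the solver for $P$ satisfies~\eqref{eq:solver} for $P'$ with a slightly larger $\eta$.

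\section{Convergence after locking}\label{sec:locking}

We accept, or lock, Schur vectors one at a time. If $Q$ and $Z$ hold the right and left vectors locked so far, the next one should satisfy $x\perp Q$ and $P(\lambda)x\in{\rm span}(Z)$. The trouble is that $x$ depends on the errors in $Q$ and $Z$. A subspace that contains the true eigenvectors need not contain $x$, and this can obstruct convergence even for Hermitian matrices~\cite{stath}. If we responded by relaxing the tolerance by a fixed factor at each lock, the final error would be exponential in $m$.

The next theorem shows that no relaxation is needed. It assumes nothing about the accuracy of $Z$, only that $Z$ was taken from the decomposition at least $40L$ steps ago.

\begin{theorem}\label{thm:window}
Let $P$ be $u$-generic, with $\|A\|,\|B\|\leq2$ and at most $m$ eigenvalues in $|z|<2R$, where $m\geq1$. Let~\eqref{eq:rad} hold with $w_1=e_1$ and with poles $|z_j|\leq R$ that are not eigenvalues. Suppose that $N\geq75mL$ and $0\leq i\leq N-40L$. If a unit vector $x$ satisfies $P(\lambda)x\in\cW_{i+1}$ for some $|\lambda|\leq R$, then
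\[
\dist(x,\cV_N)\leq u.
\]
\end{theorem}
\begin{proof}
Let $g\perp\cV_N$ be a unit vector. We bound $g^*x$ by writing it as a value of an analytic function with many zeros. Recall that the Blaschke factor $r(z-a)/(r^2-\bar az)$ has modulus one on $|z|=r$, and modulus at most $r(|z|+|a|)/(r^2+|a||z|)$ when $|a|,|z|<r$.

Let $\lambda_1,\ldots,\lambda_k$ be the eigenvalues in $|z|<2R$, with unit left eigenvectors $\ell_1,\ldots,\ell_k$. The function $f(z)=g^*P(z)^{-1}e_1$ has at most simple poles at these points and is bounded by $1/u$ on $|z|=2R$. It vanishes at $z_1,\ldots,z_N$ by Lemma~\ref{lem:zeros}. Multiply $f$ by the Blaschke factors with $r=2R$ for the $\lambda_l$, and divide by those for the $z_j$. By the maximum principle, the result is bounded by $1/u$ in the disc. On $|z|=3R/2$, the factors for the $z_j$ have modulus at most $10/11$. On the same circle $u\leq\smin(P(z))\leq2|z-\lambda_l|$, so the factors for the $\lambda_l$ have modulus at least $u/(7R)\geq u^2/7$. Therefore
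\begin{equation}\label{eq:fbound}
|f(z)|\leq u^{-1}(7/u^2)^m(10/11)^N,\qquad|z|=3R/2.
\end{equation}

Next, let $q$ be the polynomial of degree less than $k$ with $q(\lambda_l)=\ell_l^*Bx/\ell_l^*e_1$, or $q=0$ if $k=0$. These values have modulus at most $2/u$ and the nodes are at least $u$ apart. Since $R\leq1/u$, Lagrange's formula gives
\begin{equation}\label{eq:qbound}
|q(z)|\leq m(4/u^2)^m,\qquad|z|\leq2R.
\end{equation}
The residue of $P(z)^{-1}$ at the simple eigenvalue $\lambda_l$ is a column vector times $\ell_l^*$. Thus $P(z)^{-1}(Bx-q(z)e_1)$ is analytic in $|z|<2R$, and so is
\[
h(z)=g^*x+(z-\lambda)\,g^*P(z)^{-1}\bigl(Bx-q(z)e_1\bigr).
\]
We have $h(\lambda)=g^*x$. Moreover, the vector $w=P(\lambda)x$ equals $P(z)x+(z-\lambda)Bx$, so
\begin{equation}\label{eq:h}
h(z)=g^*P(z)^{-1}w-(z-\lambda)q(z)f(z).
\end{equation}
Both terms vanish at $z_{i+1},\ldots,z_N$, by Lemma~\ref{lem:zeros}.

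On $|z|=3R/2$, the first term in~\eqref{eq:h} is at most $2(1+|\lambda|)/(u(1+|z|))\leq2/u$ in modulus. By~\eqref{eq:fbound} and~\eqref{eq:qbound}, the second is at most
\[
3m\,u^{-2}(28/u^4)^m(10/11)^N\leq u^{-7m}(10/11)^N\leq1,
\]
because $3m\cdot28^m\leq u^{-m}$ and $75\log(11/10)>7$. Hence $|h|\leq3/u$ on this circle. Now divide $h$ by the Blaschke factors with $r=3R/2$ for $z_{i+1},\ldots,z_N$. Each has modulus at most $12/13$ at $\lambda$, and $40\log(13/12)>3$. The maximum principle gives
\[
|g^*x|=|h(\lambda)|\leq(3/u)(12/13)^{40L}\leq3u^2\leq u.\qedhere
\]
\end{proof}

The two lower bounds on $N$ play different roles. The $75mL$ steps pay for all the clustering and non-normality of the eigenvalues, and they are paid once. Each lock then costs only $40L$ more, so the total is linear in $m$.

\section{Spurious Ritz values}\label{sec:ritz}

It remains to find the good vector inside the search space. For a decomposition~\eqref{eq:rad}, the smallest scaled residual available at $z$ is
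\begin{equation}\label{eq:phi}
\phi(z)=\frac{\smin(H-zK)}{1+|z|},
\end{equation}
and the minimizing vector is Jia's refined Ritz vector~\cite{jia}. We must locate a point of the disc where $\phi$ is small, and ordinary Ritz values may all miss such points. Shao~\cite{shao} recently proposed using the eigenvalues of $\Psi H-z\Psi K$ for a Gaussian $\Psi$, and proved that they capture a simple eigenpair when the subspace is accurate enough relative to the condition numbers of that pair. We use his projection. Our condition numbers can be almost as large as $1/u$, however, so we need an analysis in which they do not appear.

The idea is that a random projection rarely makes $H-zK$ much more singular at any given point. It therefore preserves most of the rim of each valley of $\phi$, and the maximum principle forces an eigenvalue into the valley. We use three standard facts. A Gaussian $\Psi\in\C^{N\times(N+1)}$ has $\mathbb E\|\Psi\|\leq4\sqrt N$~\cite{ds}. A Gaussian $G\in\C^{N\times N}$ has $\mathbb P\{\smin(G)\leq x\}\leq Nx^2$~\cite{edelman}. For a point $\lambda$ of a bounded domain $\Omega\subset\C$, harmonic measure is a probability measure $\omega$ on $\partial\Omega$ such that $v(\lambda)\leq\int v\,d\omega$ whenever $v$ is continuous on $\overline\Omega$ and subharmonic in $\Omega$~\cite[Ch.~4]{ransford}.

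\begin{theorem}\label{thm:extract}
Let $H,K\in\C^{(N+1)\times N}$ have norm at most $3$, and let $\mu\geq u$ and $\tau\geq650N^{3/2}L^{1/2}\mu$. Suppose that $\phi(\lambda)\leq\mu$ for some $|\lambda|<R$ and that $\phi>2\tau$ on $|z|=R$. Let $\Psi\in\C^{N\times(N+1)}$ be Gaussian. With probability at least $1/2$, every pencil
\begin{equation}\label{eq:square}
(\Psi H+E)-z(\Psi K+F),\qquad\|E\|,\|F\|\leq\mu\|\Psi\|,
\end{equation}
is regular and has an eigenvalue $\theta$ with $|\theta|<R$ and $\phi(\theta)\leq2\tau$.
\end{theorem}
\begin{proof}
Since $\phi\leq3$, the hypotheses imply $8\mu<1$. Let $\Omega$ be the component of $\{\phi<\tau\}$ containing $\lambda$, and let $\omega$ be its harmonic measure at $\lambda$. Neither depends on $\Psi$. The closure of $\Omega$ lies in $|z|<R$, and $\phi=\tau$ on $\partial\Omega$.

Put $\gamma=16\sqrt N$, and call $z\in\partial\Omega$ bad if $\smin(\Psi(H-zK))<9\gamma\mu(1+|z|)$. If $U_z$ is an orthonormal basis for the range of $H-zK$, then $\Psi U_z$ is a square Gaussian matrix, and $z$ can be bad only if $\smin(\Psi U_z)<9\gamma\mu/\tau$. So each $z$ is bad with probability at most $N(9\gamma\mu/\tau)^2\leq1/(20NL)$. By Fubini's theorem and two applications of Markov's inequality, with probability at least $1/2$ we have both
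\begin{equation}\label{eq:event}
\|\Psi\|\leq\gamma\qquad\text{and}\qquad\omega(\text{bad points})\leq\frac1{5NL}.
\end{equation}

Assume~\eqref{eq:event}. Let $J(z)$ be any pencil~\eqref{eq:square} divided by $\gamma$, and set $\psi(z)=\smin(J(z))/(1+|z|)$. Then $\psi(\lambda)\leq2\mu$, while $\psi\geq8\mu$ at the boundary points that are not bad. There is such a point $z_0$, so $J$ is regular.

Suppose that no eigenvalue of $J$ is within $u^2R$ of $\overline\Omega$. For $z\in\overline\Omega$, each of the at most $N$ finite eigenvalues $\theta$ satisfies
\[
\frac{|z-\theta|}{|z_0-\theta|}\geq\frac{|z-\theta|}{|z-\theta|+2R}\geq\frac{u^2}3.
\]
Since $|\det J(z_0)|\geq(8u)^N$, we get $|\det J(z)|\geq(8u^3/3)^N$. Also $\|J(z)\|\leq4(1+|z|)\leq8/u$. This yields the crude bound $\psi(z)\geq(u^4/3)^N\geq u^{5N}$ on $\overline\Omega$. The function $\log(1/\psi)=\log(1+|z|)+\log\|J(z)^{-1}\|$ is continuous and subharmonic near $\overline\Omega$, because each term is the logarithm of a norm of an analytic function. Using the crude bound only at the bad points, we find
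\[
\log\frac1{2\mu}\leq\log\frac1{\psi(\lambda)}\leq\int\log\frac1\psi\,d\omega\leq\log\frac1{8\mu}+\frac{5NL}{5NL}.
\]
This is impossible, since $\log4>1$.

Hence an eigenvalue $\theta$ is joined to $\overline\Omega$ by a segment of length at most $u^2R\leq u$. The functions $1/(1+|z|)$ and $z/(1+|z|)$ are $1$-Lipschitz, so $\phi$ is $6$-Lipschitz, and $\phi\leq\tau+6u\leq2\tau$ on the segment. In particular the segment does not meet $|z|=R$, and $|\theta|<R$.
\end{proof}

\section{One run is enough}\label{sec:main}

Algorithm~\ref{alg:main} combines the four ingredients. Given a bound $m$ on the number of eigenvalues and a failure probability $p$, it uses the parameters
\begin{equation}\label{eq:params}
N_k=75mL+40kL,\qquad N=115mL,\qquad\mu=c_2u,\qquad\tau=650N^{3/2}L^{1/2}\mu,
\end{equation}
and a perturbation of size
\begin{equation}\label{eq:delta}
\delta=c_0\,n^4m^2L^2\,u/p.
\end{equation}
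Locking never modifies the Arnoldi decomposition. The locked directions are only recorded, in two small unitary matrices $X$ and $Y$, so that Lemma~\ref{lem:zeros} remains valid for the whole run. We assume that $n>N$, since otherwise the problem is small enough for a dense solver.

\begin{algorithm}[t]
\caption{Partial Schur form for the eigenvalues in a disc.}\label{alg:main}
\textbf{Input:} $P(z)=A-zB$, a radius $R$, poles $z_j$, and $m$, $p$, $s$.
\begin{algorithmic}[1]
\STATE Represent $P'$ in~\eqref{eq:smooth} as in section~\ref{sec:dice}. Start with empty $X$, $Y$, $S$, $T$.
\FOR{$k=0,\ldots,m-1$}
\STATE Continue Algorithm~\ref{alg:arnoldi} for $P'$ to length $N_k$, with $w_1=e_1$ and the solver for $P$.
\STATE Pad $X$ and $Y$ with identity blocks to orders $N_k$ and $N_k+1$. Form $H_\circ$ and $K_\circ$ by deleting the first $k$ rows and columns of $Y^*HX$ and $Y^*KX$.
\STATE Draw a Gaussian $\Psi$ and compute the eigenvalues $\theta$ of the square pencil $\Psi H_\circ-z\Psi K_\circ$. Accept any one with $|\theta|<R$ and computed $\smin(H_\circ-\theta K_\circ)\leq3\tau(1+|\theta|)$. Try up to $\lceil\log_2(2m/p)\rceil$ draws, and leave the loop if all of them fail.
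\STATE Append to $X$ the reflector for the corresponding right singular vector.
\STATE Compute $Y^*HXe_{k+1}$ and $Y^*KXe_{k+1}$. Put their first $k$ entries in column $k+1$ of $S$ and $T$.
\STATE Apply~\eqref{eq:rule} with $z=\theta$ to their remaining entries. Append the resulting reflector to $Y$, and set $(s_{k+1,k+1},t_{k+1,k+1})=(\alpha,\beta)$.
\ENDFOR
\end{algorithmic}
\textbf{Output:} $S$, $T$, and the matching leading columns $Q$ of $VX$ and $Z$ of $WY$, in factored form.
\end{algorithm}

\begin{theorem}[One run is enough]\label{thm:main}
There are constants $c_0,c_2\geq1$ with the following property. Let $\|A\|,\|B\|\leq1$, $m\geq1$, $0<p<1$, and $n>115mL$, and let $\delta$ be as in~\eqref{eq:delta}. Suppose that
\begin{itemize}
\item[(a)] no pencil within distance $\delta$ of $P$ has more than $m$ eigenvalues in $|z|<2R$;
\item[(b)] the poles satisfy $|z_j|\leq R$ and $\sigma_P(z_j)\geq d$, the solver satisfies~\eqref{eq:solver}, and $\rho=\eta+2\delta/d\leq1/2$.
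\end{itemize}
Run Algorithm~\ref{alg:main} with $s=\lceil\log u/\log\rho\rceil$. With probability at least $1-p$, there is a pencil $\hat P(z)=\hat A-z\hat B$ within distance $\delta$ of $P$ such that
\begin{equation}\label{eq:schur}
\hat AQ=ZS,\qquad\hat BQ=ZT,
\end{equation}
and the eigenvalues of $\hat P$ in $|z|\leq R$ are exactly the ratios $s_{ll}/t_{ll}$.

The algorithm uses at most $115mLs$ solves, $\cO(mLs)$ products with $A$ and $B$, and $\cO(n(mLs)^2)$ further operations, together with dense computations whose cost is polynomial in $mL$ and $\log(1/p)$.
\end{theorem}
\begin{proof}
The costs follow from $N_k\leq N$ and section~\ref{sec:dice}. For the rest, put $t=c_3\sqrt m\,\tau$ with $c_3\geq3$, so that $t$ is a constant multiple of $m^2L^2u$. We choose $c_2$, then $c_3$, and then $c_0$ sufficiently large. Note that (b) implies $\delta\leq d/4\leq1/4$.

We begin by excluding two events. The first is that the conclusion of Lemma~\ref{lem:generic} fails. For large $c_0$ we have $2t\leq\delta$, and this event has probability at most $p/4+e^{-n^2/2}\leq p/2$, since $e^{-n^2/2}\leq u\leq p/4$. The second is that, in some round, the computed pair $(H_\circ,K_\circ)$ satisfies the hypotheses of Theorem~\ref{thm:extract} with the parameters $\mu,\tau$ in~\eqref{eq:params}, and yet every draw fails. For large $c_2$, the errors in forming the square pencil and computing its eigenvalues are covered by~\eqref{eq:square}, and a value with $\phi(\theta)\leq2\tau$ passes the acceptance test. Each fresh draw then succeeds with conditional probability at least $1/2$. There are at most $m$ rounds, so the second event also has probability at most $p/2$. From now on, assume that neither event occurs.

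Next, we construct $\hat P$. We have $\sigma_{P'}(z_j)\geq d/2$. The solver returns a vector with $(1+|z_j|)\|\hat x\|\leq2\|r\|/d$, so it satisfies~\eqref{eq:solver} for $P'$ with $\eta+\delta/d$ in place of $\eta$. Since $2c_1\sqrt N\,u\leq\delta$, Theorem~\ref{thm:stable} applies to $P'$ with the given $\rho$. The final decomposition is therefore exact for a pencil $\tilde P(z)=\tilde A-z\tilde B$ within $c_1\sqrt N\,u$ of $P'$.

Let $k$ be the number of accepted values, and let $X_k$ and $Y_k$ be the first $k$ columns of $X$ and $Y$. At each lock,~\eqref{eq:ruleerr} applies with $\epsilon=3\tau+\cO(u)$. The new columns of $HX_k-Y_kS$ and $KX_k-Y_kT$ thus have norm $\cO(\tau)$, and later rounds only pad them with zeros. Multiplying by $W$ shows that $\tilde AQ-ZS$ and $\tilde BQ-ZT$ have Frobenius norm $\cO(\sqrt m\,\tau)$. Define
\[
\hat A=\tilde A-(\tilde AQ-ZS)Q^*,\qquad\hat B=\tilde B-(\tilde BQ-ZT)Q^*.
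\]
Then~\eqref{eq:schur} holds. For large $c_3$, both $\tilde P$ and $\hat P$ are within $t$ of $P'$. Hence both are $t$-generic and within $\delta$ of $P$, and neither has an eigenvalue at a pole. With unitary completions of $Q$ and $Z$,
\begin{equation}\label{eq:block}
[Z\ Z_\perp]^*\hat P(z)[Q\ Q_\perp]=\begin{bmatrix}S-zT&*\\0&P_\perp(z)\end{bmatrix},\qquad P_\perp(z)=Z_\perp^*\tilde P(z)Q_\perp.
\end{equation}
Each $s_{ll}$ is $t_{ll}$ times an accepted value $\theta$, and $t_{ll}\neq0$ because $\hat P$ is regular. So the ratios $s_{ll}/t_{ll}$ are eigenvalues of $\hat P$ in the target disc.

It remains to show that $P_\perp$ has no eigenvalue in that disc. If $k=m$, this follows from (a). Otherwise every draw failed in round $k$, when the decomposition had length $N_k$. Suppose that $P_\perp(\lambda)$ is singular for some $|\lambda|\leq R$. Then $|\lambda|<R$, because $\hat P$ is $t$-generic, and there is a unit vector $x\perp Q$ with $\tilde P(\lambda)x\in{\rm span}(Z)$. All columns of $Z$ come from earlier rounds, so ${\rm span}(Z)\subseteq\cW_{i+1}$ with $i=N_k-40L$. Theorem~\ref{thm:window}, applied to $\tilde P$, gives $\|x-VV^*x\|\leq u$.

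For the exact matrices $H_\circ$ and $K_\circ$ and any vector $y$, the decomposition gives
\begin{equation}\label{eq:trailing}
\|(H_\circ-zK_\circ)y\|=\|Z_\perp^*\tilde P(z)v\|,\qquad v=VX\begin{bmatrix}0\\y\end{bmatrix}.
\end{equation}
The vectors $v$ of this form are those in $\cV_{N_k}$ that are orthogonal to $Q$. One of them is $VV^*x$, whose norm is at least $1/2$. Since $Z_\perp^*\tilde P(\lambda)x=0$, this choice makes~\eqref{eq:trailing} at most $2u(1+|\lambda|)$ at $z=\lambda$. On the other hand, $\smin(P_\perp(z))\geq\smin(\hat P(z))$ by~\eqref{eq:block}. So for $|z|=R$ and every $y$, the quantity in~\eqref{eq:trailing} is at least $t(1+|z|)\|y\|$. The computed $H_\circ$ and $K_\circ$ differ from the exact ones by $\cO(u)$, so they have norm at most $3$ and their function~\eqref{eq:phi} satisfies
\[
\phi(\lambda)\leq4u+\cO(u)\leq\mu,\qquad\phi(z)\geq t-\cO(u)>2\tau\quad\text{on }|z|=R.
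\]
These are the hypotheses of Theorem~\ref{thm:extract}. Since every draw failed, the second excluded event has occurred, which is a contradiction.
\end{proof}

Hypothesis (a) is a count, not a gap. Eigenvalues may be defective, may cluster on $|z|=R$, and may fill the annulus outside it. If $\sigma_P>\delta$ on some circle $|z|=r\geq2R$, one can take $m$ to be the number of eigenvalues inside that circle. Discs with other centers are handled by shifting and rescaling the pencil.

Hypothesis (b) asks for just one point of the disc at which $P$ is numerically nonsingular, because all poles may coincide. One factorization then serves for the whole run. Some condition of this kind is unavoidable with a black-box solver. If $\sigma_P(z_j)$ is below the solver's backward error, the solver may answer every request with a huge multiple of the same singular vector and reveal nothing else. With a backward stable solver, (b) is within the polynomial factor $\cO(\delta/u)$ of this limit.

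\subsection{Standard problems and outlying eigenvalues}

When $B=I$, the whole backward error can be moved into $A$. A pencil $(A+E)-z(I+F)$ within distance $\delta\leq1/4$ of $A-zI$ has the same eigenvalues as the matrix $A_*=(I+F)^{-1}(A+E)$, and
\begin{equation}\label{eq:standard}
\|A_*-A\|_F=\|(I+F)^{-1}(E-FA)\|_F\leq2\delta.
\end{equation}
So~\eqref{eq:schur} becomes the partial Schur form $A_*Q=Q(T^{-1}S)$.

Exchanging the roles of the two coefficients gives a result for polynomial Arnoldi, in which there are no solves and no poles to choose.

\begin{corollary}\label{cor:outliers}
Let $\|A\|\leq1$, $u\leq r\leq1$, and $n>115mL$, and let $\delta\leq1/4$ be as in~\eqref{eq:delta}. Suppose that no matrix within Frobenius distance $2\delta$ of $A$ has more than $m$ eigenvalues of modulus greater than $r/2$. Using $\cO(mLs)$ products with $A$, where $s=\lceil\log u/\log(2\delta)\rceil$, one can compute with probability at least $1-p$ an exact partial Schur form of a matrix $A_*$ with $\|A_*-A\|_F\leq2\delta$. Its diagonal consists of exactly the eigenvalues of $A_*$ of modulus at least $r$.
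\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to $I-zA$ with $R=1/r$ and all poles at zero, so that $d=1$ and $\eta=0$. The finite eigenvalues of $(I+E)-z(A+F)$ are the reciprocals of the nonzero eigenvalues of $A_*=(I+E)^{-1}(A+F)$, which is within $2\delta$ of $A$ as in~\eqref{eq:standard}. This verifies (a), and~\eqref{eq:schur} gives $A_*Q=Q(S^{-1}T)$.
\end{proof}

If $2\delta\leq\sqrt u$, then $s\leq2$ and the cost is $\cO(m\log(1/u))$ products. When $u$ is an inverse power of $n$, this has the order $m\log n$ of the lower bound that Simchowitz, El Alaoui, and Recht~\cite{ser} proved for the leading $m$ eigenvectors of a large symmetric matrix with a constant gap.

\section*{Conclusions}

Dangerous eigenvalues, non-normality, and the absence of a gap do not prevent a Krylov method from computing a complete, backward stable partial Schur form. Refinement of the projected equation makes rational Arnoldi backward stable at every numerically nonsingular pole. With a random perturbation and a random extraction, $\cO(\log(1/u))$ steps for each of the $m$ eigenvalues allowed in the doubled disc then suffice.

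The guarantee is a worst-case one. The factor $n^4m^2L^2$ in~\eqref{eq:delta} is far too large to certify a computation in double precision, and we report no numerical experiments. Most of that factor comes from the volume bound~\eqref{eq:tube}, and it is absent from Theorem~\ref{thm:stable}, which can be used on its own. The algorithm also needs $m$ in advance, stores its whole basis, and does not preserve real or Hermitian structure. We leave these refinements open.

\end{document}
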